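# A short proof of the structure theorem for iterated circumcenter sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an iterated circumcenter sequence in $\mathbb R^d$, each point is the circumcenter of the preceding $d+1$ points. Kanda and Koizumi proved that, after the first $d-1$ terms, shifting such a sequence by $d+2$ places is a homothety of negative ratio. This implies Goddyn's conjecture that the only possible period is $2d+4$. We derive their theorem in three short steps from two inner-product identities. The same identities give their parametrization of these sequences and the exact range of the ratio. We also show that the periodic sequences, up to similarity, form a sphere of dimension $d-2$.

## 1. Known results and what is new

Throughout, $d\ge2$ and $n=d+2$.

An *iterated circumcenter sequence* (ICS) is a sequence $p=(p_i)_{i\ge1}$ in $\mathbb R^d$ such that, for each $i$, the points $p_i,\dots,p_{i+d}$ are affinely independent and have circumcenter $p_{i+d+1}$. For $d+1$ distinct points, affine independence is equivalent to lying on a unique sphere.

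An ICS is *special* if $p_j$ is equidistant from $p_1,\dots,p_{j-1}$ for $3\le j\le d+1$. In any ICS, every tail $(p_i)_{i\ge k}$ with $k\ge d$ is special. In particular, every periodic ICS is special. The *characteristic sequence* and the *scale factor* of a special ICS are
$$
a_i=\frac{|p_{i+1}-p_i|^2}{4|p_{i+2}-p_{i+1}|^2},\qquad r=\frac1{2^n\sqrt{a_1a_2\cdots a_n}} .
$$
Finally, put
$$
F^{(k)}(x_1,\dots,x_k)=\sum_{S}(-1)^{|S|}\prod_{j\in S}x_j,
$$
where $S$ runs over the subsets of $\{1,\dots,k\}$ with no two consecutive elements, and put
$$
U_d=\{x\in\mathbb R_{>0}^{d-1}: F^{(k)}(x_1,\dots,x_k)>0\text{ for }1\le k\le d-1\}.
$$

The following three theorems are the main results of Kanda and Koizumi [KK].

**Theorem 1 (structure and period).** *For every special ICS there is $v\in\mathbb R^d$ such that*
$$p_{i+n}=v-rp_i\qquad(i\ge1).$$
*In particular $a_{i+n}=a_i$. The ICS is periodic if and only if $r=1$, and then its least period is $2n=2d+4$.*

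**Theorem 2 (parameters).** *The map $p\mapsto(a_1,\dots,a_{d-1})$ induces a bijection from the similarity classes of special ICSs onto $U_d$. Hence $U_d$ also parametrizes their characteristic sequences.*

**Theorem 3 (scale factors).** *The set of scale factors is exactly $[\cos^n(\pi/n),\infty)$. In particular, periodic ICSs exist in every dimension $d\ge2$.*

The value $2d+4$ of the period was conjectured by Goddyn [G]. According to [KK], Ardanuy [A] proved that conjecture independently. I know of no other proofs. I have not had access to [A], so the comparison below is with [KK].

**What is new.** We give simpler proofs of all three theorems. The main point is that a single equation, $\lambda_i\lambda_{i+1}=\lambda_i^2$, replaces the whole analysis of the recurrence satisfied by $(a_i)$.

| Claim | Proof in [KK] | Proof here |
|---|---|---|
| The ratio is constant | Continued fractions for circumradii, then Lyness's periodicity theorem via cross-ratios over a function field | One substitution |
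| The ratio is negative | Geometric induction on the position of circumcenters | One linear dependence |
| The parameter space is $U_d$ | Circumradius inequalities and continued-fraction identities | Sylvester's criterion |
| $r\ge\cos^n(\pi/n)$ | Compactness, explicit rational formulas and critical points | One square and AM–GM |

No result of [KK] or [A] is used. We also prove the following statement, which appears to be new. It is not needed for Theorems 1–3. For $d=3$ and $\rho=1$ it is observed in [KK, Example 4.6].

**Theorem 4.** *For each $\rho>\cos^n(\pi/n)$, the subset of $U_d$ on which $r=\rho$ is diffeomorphic to the sphere $S^{d-2}$. In particular, the similarity classes of periodic ICSs form a $(d-2)$-sphere.*

## 2. Proof of Theorem 1

Put $e_i=p_{i+1}-p_i$. The equidistance conditions defining a special ICS say exactly that, for every $i$, the points $p_{i+2},\dots,p_{i+d+1}$ lie on the perpendicular bisector of $p_ip_{i+1}$. The point $p_{i+2}$ lies on it if and only if $e_i\cdot(\frac12e_i+e_{i+1})=0$. The later points stay on it if and only if $e_{i+2},\dots,e_{i+d}$ are orthogonal to $e_i$. So $p$ is a special ICS if and only if:

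- **(A)** $e_i\cdot e_{i+1}=-\frac12|e_i|^2$ for all $i$;
- **(B)** $e_i\cdot e_j=0$ whenever $2\le|i-j|\le d$;
- **(C)** any $d$ consecutive vectors $e_i$ are linearly independent.

**Step 1: $e_{i+n}$ is parallel to $e_i$.** Both vectors are nonzero and orthogonal to the $d-1$ independent vectors $e_{i+2},\dots,e_{i+d}$. Hence $e_{i+n}=\lambda_ie_i$ with $\lambda_i\ne0$.

**Step 2: the ratio is constant.** Replacing $i$ by $i+n$ in (A) multiplies the left side by $\lambda_i\lambda_{i+1}$ and the right side by $\lambda_i^2$. Both sides are nonzero, so $\lambda_{i+1}=\lambda_i$. Call the common value $\lambda$.

**Step 3: the ratio is negative.** The $d+1$ vectors $e_2,\dots,e_n$ satisfy a nontrivial relation $\sum c_je_j=0$, and $c_2,c_n\neq0$ by (C). Their pairwise inner products are nonpositive, so
$$
\Big|\sum|c_j|\,e_j\Big|^2\le\Big|\sum c_je_j\Big|^2=0 .
$$
Thus $\sum|c_j|e_j=0$. Taking the inner product with $e_1$ gives
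$$|c_n|\,e_1\cdot e_n=-|c_2|\,e_1\cdot e_2>0.$$
But $\lambda\,e_1\cdot e_n=e_{n+1}\cdot e_n<0$ by (A). Hence $\lambda<0$.

**Conclusion.** The product $\prod_{i=1}^n4a_i$ telescopes to $|e_1|^2/|e_{n+1}|^2=\lambda^{-2}$, so $\lambda=-r$. The identity $e_{i+n}=-re_i$ says that $p_{i+n}+rp_i$ is a constant $v$. It also gives $a_{i+n}=a_i$.

If $r\ne1$, the lengths $|e_{1+kn}|=r^k|e_1|$ are all different, so $p$ is not periodic. If $r=1$, then $p_{i+2n}=v-(v-p_i)=p_i$, so the least period $m$ divides $2n$. The points $p_1,\dots,p_n$ are distinct, being the vertices and the circumcenter of a simplex, so $m\ge n$. Since $e_{n+1}=-e_1$, we have $m\neq n$. Therefore $m=2n$. ∎

## 3. Proof of Theorem 2

For positive $x_1,\dots,x_k$, let $G(x_1,\dots,x_k)$ be the symmetric tridiagonal matrix of size $k+1$ with diagonal entries $1$ and superdiagonal entries $-\sqrt{x_1},\dots,-\sqrt{x_k}$. Its determinant is $F^{(k)}$, because both satisfy
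$$
F^{(k)}=F^{(k-1)}-x_kF^{(k-2)},\qquad F^{(0)}=F^{(-1)}=1. \tag{1}
$$
By Sylvester's criterion, $U_d$ is the set of $x\in\mathbb R^{d-1}_{>0}$ for which $G(x)$ is positive definite.

Given a special ICS, put $u_i=e_i/|e_i|$. Then (A) becomes
$$
u_i\cdot u_{i+1}=-\sqrt{a_i}. \tag{2}
$$
So, for $k\le d$, the Gram matrix of $u_i,\dots,u_{i+k}$ is $G(a_i,\dots,a_{i+k-1})$. In particular, $(a_1,\dots,a_{d-1})\in U_d$ by (C).

**Injectivity.** The numbers $a_1,\dots,a_{d-1}$ determine the angles and length ratios of $e_1,\dots,e_d$. They therefore determine $p_1,\dots,p_{d+1}$, and hence $p$, up to similarity.

**Surjectivity.** Given $x\in U_d$, choose a basis $u_1,\dots,u_d$ with Gram matrix $G(x)$. Take positive multiples $e_j$ of the $u_j$ with $|e_j|/|e_{j+1}|=2\sqrt{x_j}$. These $d$ vectors satisfy (A) and (B), and give $a_j=x_j$.

Suppose we have constructed $e_1,\dots,e_{i+d-1}$ and the last $d$ of them form a basis. Conditions (A) and (B) prescribe the inner products of $e_{i+d}$ with this basis, and so define $e_{i+d}$.

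The vectors $e_{i+1},\dots,e_{i+d}$ again form a basis. Indeed, suppose $c_k$ were the first nonzero coefficient in a relation among them. Taking the inner product with $e_{k-1}$ would give $-\frac12c_k|e_{k-1}|^2=0$, which is false. So the construction continues forever and satisfies (A)–(C). ∎

The Gram determinant of $u_i,\dots,u_{i+k}$ is positive for $k<d$ and zero for $k=d$. With (1), this gives
$$
a_{i+d-1}=\frac{F^{(d-1)}(a_i,\dots,a_{i+d-2})}{F^{(d-2)}(a_i,\dots,a_{i+d-3})}, \tag{3}
$$
with positive denominator. This is the Lyness recurrence of [KK]. It shows that every $a_i$, and hence $r$, is a continuous function on $U_d$.

## 4. Proof of Theorem 3

Put $\theta=\pi/n$ and $\omega=\cos\theta+\sqrt{-1}\,\sin\theta$.

**The lower bound.** By Theorem 1, $u_{j+n}=-u_j$, so the vectors $z_j=\omega^ju_j\in\mathbb C^d$ are $n$-periodic. By (B), two of $z_1,\dots,z_n$ are orthogonal unless they are cyclic neighbors. By (2), $\operatorname{Re}\langle z_j,z_{j+1}\rangle=-\sqrt{a_j}\cos\theta$. Hence
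$$
0\le|z_1+\dots+z_n|^2=n-2\cos\theta\sum_{j=1}^n\sqrt{a_j}.
$$
The AM–GM inequality now gives
$$
r^{-1/n}=\Big(\prod_{j=1}^n2\sqrt{a_j}\Big)^{1/n}\le\frac2n\sum_{j=1}^n\sqrt{a_j}\le\frac1{\cos\theta}.
$$
That is, $r\ge\cos^n\theta$.

**The bound is attained.** Let $t=1/(4\cos^2\theta)$. By (1) and the identity $\sin((k+2)\theta)=2\cos\theta\sin((k+1)\theta)-\sin(k\theta)$,
$$
F^{(k)}(t,\dots,t)=\frac{\sin((k+2)\theta)}{(2\cos\theta)^{k+1}\sin\theta}.
$$
This is positive for $0\le k<d$ and zero for $k=d$. So $(t,\dots,t)\in U_d$, and by (1) and (3) the corresponding ICS has $a_i=t$ for all $i$. Its scale factor is $(2\sqrt t)^{-n}=\cos^n\theta$.

**All larger values occur.** For $0<s\le1$, the matrix
$$G(s^2t,\dots,s^2t)=s\,G(t,\dots,t)+(1-s)I$$
is positive definite, so $(s^2t,\dots,s^2t)\in U_d$. Every $a_j$ is at most $1$ by (2). Along this path we therefore have $r\ge1/(2^ns\sqrt t)$, which tends to infinity as $s\to0$. By continuity, $r$ takes every value in $[\cos^n\theta,\infty)$. The value $r=1$ gives a periodic ICS. ∎

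## 5. Proof of Theorem 4

We find coordinates on $U_d$ in which $\log r$ is strictly convex.

**An explicit model.** Take $w_1,\dots,w_{d-1}>0$, and put $w_d=1$ and $w_0=w_{d+1}=0$. Choose pairwise orthogonal vectors $f_0,\dots,f_{d+1}\in\mathbb R^d$ with $|f_j|^2=w_j$. Define
$$
g_j=f_j-f_{j-1}\quad(1\le j\le d+1),\qquad g_n=\sum_{j=1}^d\frac{f_j}{w_j},\qquad g_{j+n}=-g_j .
$$
Two of $g_1,\dots,g_n$ are orthogonal unless they are cyclic neighbors, so the $g_j$ satisfy (B). The products $g_j\cdot g_{j+1}$ for $j=1,\dots,n$ are
$$-w_1,\ \dots,\ -w_d,\ -1,\ -1.$$
As these are negative, we can successively choose positive multiples $e_j$ of the $g_j$ satisfying (A). The vectors $e_1,\dots,e_d$ form a basis, so (C) follows as in Section 3. We obtain a special ICS.

By (2), $\sqrt{a_j}=-g_j\cdot g_{j+1}/(|g_j||g_{j+1}|)$. The parameter $x\in U_d$ and the scale factor of this ICS are therefore given by
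$$
x_j=\frac{w_j^2}{(w_{j-1}+w_j)(w_j+w_{j+1})},\qquad
2^nr=\frac{w_1w_d}{w_1w_2\cdots w_d}\Big(\sum_{j=1}^d\frac1{w_j}\Big)\prod_{j=1}^{d-1}(w_j+w_{j+1}). \tag{4}
$$

**The $w_j$ are coordinates on $U_d$.** Put $q_j=w_{j+1}/(w_j+w_{j+1})$, so that $q_0=1$. The map $w\mapsto(q_1,\dots,q_{d-1})$ is a diffeomorphism from $\mathbb R_{>0}^{d-1}$ onto $(0,1)^{d-1}$.

The first formula in (4) reads $q_j=1-x_j/q_{j-1}$. By (1), these equations are equivalent to $q_j=F^{(j)}/F^{(j-1)}$ for $1\le j\le d-1$. For every $x\in U_d$ these ratios lie in $(0,1)$, again by (1). Hence $w\mapsto x$ is a diffeomorphism onto $U_d$.

**Convexity.** Put $y_j=\log w_j$ for $1\le j\le d$, so that $y_d=0$. By (4), $\log r$ is an affine function of $y\in\mathbb R^{d-1}$ plus
$$
\log\sum_{j=1}^d\exp(-y_j)\;+\;\sum_{j=1}^{d-1}\log\big(1+\exp(y_j-y_{j+1})\big).
$$
The first term is convex by Hölder's inequality. The second is strictly convex, because $\log(1+\exp\tau)$ is strictly convex in $\tau$ and the differences $y_j-y_{j+1}$ are linear coordinates on $\mathbb R^{d-1}$.

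By Theorem 3, $\log r$ attains its minimum $\log\cos^n\theta$ at some point $y^*$. Along each open ray from $y^*$, its derivative is positive and increasing. So each ray meets the level set $\{r=\rho\}$ exactly once, and transversally. By the implicit function theorem, radial projection from $y^*$ is a diffeomorphism from this level set onto $S^{d-2}$. ∎

## 6. Sources of the ideas

The parallelism in Step 1 appears, with a geometric proof, in [KK, Lemma 4.3]. It also belongs to the classical theory of orthoschemes: the unit vectors $u_i$ are essentially a *Napier pole sequence* in the sense of Debrunner [D] (see the account in [F, §1.1]). That theory concerns directions. Condition (A) also controls lengths, which is what Step 2 uses.

Passing to absolute values in Step 3 is a standard device from the theory of reflection groups [H, §2.6]. The weights $\omega^j$ in Section 4 are the lowest antiperiodic Fourier mode, as in discrete Wirtinger inequalities [FTT]. In Section 5, the vectors $f_j-f_{j-1}$ are the facet normals of a Euclidean orthoscheme, and $x_j=q_{j-1}(1-q_j)$ is the usual parametrization of a chain sequence [W]. The proofs above do not depend on any of these references.

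## References

[A] Ardanuy, independent proof of Goddyn's conjecture, as cited in [KK].

[D] H. E. Debrunner, *Dissecting orthoschemes into orthoschemes*, Geom. Dedicata 33 (1990), 123–152.

[F] F. Fillastre, *From spaces of polygons to spaces of polyhedra following Bavard, Ghys and Thurston*, arXiv:math/0308187.

[FTT] K. Fan, O. Taussky and J. Todd, *Discrete analogs of inequalities of Wirtinger*, Monatsh. Math. 59 (1955), 73–90.

[G] L. Goddyn, *A conjecture on iterated circumcentres*, Open Problem Garden.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[KK] S. Kanda and J. Koizumi, *On iterated circumcenter sequences*, arXiv:2407.19767 (2024).

[W] H. S. Wall, *Analytic Theory of Continued Fractions*, Van Nostrand, 1948.
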